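\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\norm}{\trianglelefteq}
\newcommand{\np}{\lhd_p}
\newcommand{\ob}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
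\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Punc}{Punc}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\pts}{pts}
\DeclareMathOperator{\SH}{SH}

\begin{document}
\title{Punctured groups and the finite \'etale site of $G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Separable commutative algebras are the finite \'etale covers of tensor
triangular geometry. In compact genuine $G$-spectra they were classified by
Naumann, Pol and Ramzi when $G$ is a $p$-group. We classify them for every
finite group $G$. Such an algebra amounts to one finite set for each subgroup of
$G$, together with one fixed point bijection for each prime dividing the order
of the abelianization of that subgroup. The proof adjoins subgroups one
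conjugacy class at a time, and shows that each step is controlled by a set on
which a Weyl group acts after its trivial subgroup has been deleted, as in the
theory of punctured groups. As an application, we show that all separable
algebras come from finite $G$-sets if and only if $G$ is solvable and all its
elements have prime power order. The classification extends to derived Mackey
functors and to localizations away from families of subgroups. At a single
prime, it identifies the indecomposable algebras with localities in the sense of
Chermak.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\cK$ be a tensor triangulated category. A commutative ring object of $\cK$
is \emph{separable} if its multiplication has a bimodule section. Balmer showed
that the modules over such a ring again form a triangulated category
\cite{Bal11}, and these rings play the part of finite \'etale covers of $\cK$.
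We write $\Sep(\cK)$ for the category of separable commutative algebras in
$\cK$. Its opposite is the \emph{finite \'etale site} of $\cK$.

When $\cK$ consists of objects with an action of a finite group $G$, the ring of
functions on a finite $G$-set is separable. Algebras of this form are called
\emph{standard}. Extension of scalars to the standard algebra of $G/H$ is
restriction to the subgroup $H$ \cite{Bal15,BDS15}, so a nonstandard algebra can
be regarded as a generalized subgroup of $G$. Balmer observed that there are
none among the representations of $G$ over a separably closed field, and asked
about the stable module category \cite[Question~4.7]{Bal15}. Cyclic $p$-groups
were treated by Balmer and Carlson \cite{BC18}, and groups of $p$-rank one by
Naumann and Pol \cite{NP24}.

The basic topological case is the homotopy category $\SH(G)^c$ of compact
genuine $G$-spectra. Naumann, Pol and Ramzi proved that all its separable
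commutative algebras are standard when $G$ is a $p$-group. They also found
nonstandard ones when $G$ is cyclic of order $pq$ \cite{NPR24}. In a sequel they
determined the Galois covers, in the sense of Mathew \cite{Mat16}, in terms of
the Burnside ring. They note there that the nonstandard algebras seem to make a
calculation of the whole finite \'etale site ``at present untractable''
\cite[Introduction]{NPR26}. In this paper we carry out that calculation for all
finite groups.

The method has parallels in the theory of fusion systems. Henke, Libman and Lynd
\cite{HLL} study \emph{punctured groups}, which model the $p$-local structure of
a finite group with the trivial subgroup removed. Two things in
their work have counterparts here. The first is the fixed point property of
\cite[Lemma~3.5(a)]{HLL}: for objects $P\norm Q$, the relevant set attached to
$Q$ is the set of $Q/P$-fixed points in the set attached to $P$. The second is
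the procedure from \cite{Che13} which they call Chermak descent, in which a
collection of subgroups is enlarged downwards by one conjugacy class. Suppose
that a separable algebra has been constructed at all subgroups larger than $H$.
We show that it then determines, at each prime, a punctured set for the group
$N_G(H)/H$. Extending the algebra to $H$ is the same as filling in all these
punctures with a single finite set.

\subsection{The classification}
As usual, $O^p(H)$ denotes the smallest normal subgroup of $H$ whose index is a
power of $p$.

\begin{defn}\label{D:intro}
A \emph{fixed point system} $X$ for $G$ consists of the following.
\begin{itemize}
\item[(a)] A finite set $X(H)$ for each subgroup $H\leq G$, and an action of $G$
on $\coprod_H X(H)$ such that $gX(H)=X({}^gH)$ and $H$ acts trivially on $X(H)$.
\item[(b)] For each $H\leq G$ and each prime $p$ with $O^p(H)\neq H$, a bijection
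\[
b_{H,p}\colon X(H)\longrightarrow X(O^p(H))^H,
\]
such that $g\circ b_{H,p}=b_{{}^gH,p}\circ g$ for all $g\in G$.
\end{itemize}
A morphism is a family of maps $X(H)\to X'(H)$ commuting with the action of $G$
and with the bijections.
\end{defn}

No relation is imposed between bijections at different primes. A finite $G$-set
$Y$ gives the system $H\mapsto Y^H$ in which each $b_{H,p}$ is the identity.

\begin{thm}\label{T:main}
For every finite group $G$, the finite \'etale site $\Sep(\SH(G)^c)^{\op}$ is
equivalent to the category of fixed point systems for $G$. The system $X_A$ of
an algebra $A$ is given by geometric fixed points:
\[
X_A(H)=\Hom_{\mathrm{ring}}(\pi_0\Phi^HA,\ZZ).
\]
The standard algebra of a finite $G$-set $Y$ corresponds to $H\mapsto Y^H$.
\end{thm}

We work throughout in homotopy categories. By \cite[Theorem~B]{Ram23}, the
algebras and morphisms in Theorem~\ref{T:main} lift uniquely to $E_\infty$-algebras
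and their morphisms, so this is also the category studied in \cite{NPR24,NPR26}.
The theorem is a special case of Theorem~\ref{T:general}, which allows other
coefficients and localization away from any family of subgroups. In particular,
Theorem~\ref{T:main} holds unchanged for compact derived Mackey functors.

\subsection{Groups whose algebras are all standard}
The classification shows that the dividing line between standard and
nonstandard behaviour does not lie at the $p$-groups.

\begin{thm}\label{T:standard}
Let $G$ be a finite group.
\begin{itemize}
\item[(a)] If every element of $G$ has prime power order, then
$\Sep(\SH(G)^c)^{\op}$ is the product of the categories of finite
$N_G(L)/L$-sets, where $L$ runs over the conjugacy classes of perfect subgroups.
\item[(b)] Otherwise, for each $n\geq 2$ there is a nonstandard indecomposable
algebra $A$ with $|X_A(1)|=n$.
\item[(c)] All separable commutative algebras in $\SH(G)^c$ are standard if and
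only if $G$ is solvable and every element of $G$ has prime power order.
\end{itemize}
\end{thm}

The groups in (c) were described by Higman \cite{Hig57}. Besides the $p$-groups,
they include $S_3$, $A_4$ and $S_4$.

\subsection{Separable algebras and localities}
At a single prime, the generalized subgroups of $G$ turn out to be familiar
objects. Fix a prime $p$ and a set $\Delta$ of subgroups of $G$ which is closed
under conjugation and overgroups. Let $\cK_\Delta$ be the category of compact
$G$-spectra in which the orbits $G/H$ with $H\notin\Delta$ have been killed, with
coefficients in the Witt vectors of $\overline{\mathbb F}_p$ (see
Subsection~\ref{SS:spectra}). For $L\leq G$, let $\Delta_L$ be the set of
$p$-subgroups $Q/L$ of $N_G(L)/L$ with $Q\in\Delta$.

\begin{thm}\label{T:localities}
The isomorphism classes of indecomposable algebras in $\Sep(\cK_\Delta)$
correspond bijectively to the $G$-conjugacy classes of triples $(L,\cL,P)$, where
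$L=O^p(L)\leq G$ and $(\cL,P)$ is a $\Delta_L$-locality in $N_G(L)/L$.
\end{thm}

The localities in question are described in Definition~\ref{D:locality}. When
$\Delta$ consists of all nonidentity subgroups, those with $L=1$ are the
punctured groups contained in $G$. In this way exotic fusion systems give rise to
\'etale covers (Example~\ref{E:RV}).

\subsection*{Outline of the paper and notation}
Section~\ref{S:systems} introduces punctured sets and describes descent for
fixed point systems. In Section~\ref{S:burnside} we show that every separable
algebra lies in the idempotent completion of the Burnside category. This adapts
to rings an argument known for invertible objects \cite{tDP82,FLM01}, and it can
be phrased in terms of Bondarko's weight structures \cite{Bon10}.
Section~\ref{S:descent} contains the proof of the classification. Building up
equivariant categories by pullback squares is a familiar device; see in
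particular \cite{Kra20,NPR24}. The square used here is an additive one, in the
manner of Milnor \cite[\S2]{Mil71}. Theorems~\ref{T:standard} and
\ref{T:localities} are proved in Sections~\ref{S:standard} and
\ref{S:localities}. The proofs do not use the results of \cite{NPR24,NPR26}.

Groups are finite and act on the left, and ${}^gH=gHg^{-1}$. We write
$W_H=N_G(H)/H$, and $\Fin(W)$ for the category of finite $W$-sets. The notation
$H\np K$ means that $H$ is a proper normal subgroup of $K$ and $K/H$ is a
$p$-group. A \emph{tensor category} is an additive symmetric monoidal category.
An object of a fibre product of categories $\mathcal C_1\times_{\mathcal
C_0}\mathcal C_2$ is a pair of objects together with an isomorphism between their
images in $\mathcal C_0$.

\section{Fixed point systems and punctured sets}\label{S:systems}

\subsection{Systems on a collection of subgroups}
For the induction we need a form of Definition~\ref{D:intro} which makes sense
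when small subgroups are missing.

\begin{defn}\label{D:system}
Let $\Delta$ be a conjugation-invariant set of subgroups of $G$, and let $\pi$ be
a set of primes. A \emph{system over $(G,\Delta,\pi)$} consists of finite sets
$X(H)$ for $H\in\Delta$, an action of $G$ on their disjoint union, and a bijection
\[
\beta_{H,K}\colon X(K)\longrightarrow X(H)^K
\]
whenever $H,K\in\Delta$ and $H\np K$ for some $p\in\pi$. We require:
\begin{itemize}
\item[(F1)] $gX(H)=X({}^gH)$ for all $g\in G$, and $H$ acts trivially on $X(H)$;
\item[(F2)] $g\circ\beta_{H,K}=\beta_{{}^gH,{}^gK}\circ g$ for all $g\in G$;
\item[(F3)] $\beta_{H,L}=\beta_{H,K}\circ\beta_{K,L}$ whenever $H\np K\np L$ and
$H\norm L$.
\end{itemize}
Morphisms are families of maps commuting with this structure. The resulting
category is denoted by $\Sys(G,\Delta,\pi)$.
\end{defn}

A \emph{subsystem} is a $G$-invariant subset $Z$ of $\coprod_HX(H)$ such that
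$x\in Z$ if and only if $\beta_{H,K}(x)\in Z$, whenever the latter is defined.
Its complement is also a subsystem, and $X$ is the coproduct of the two. Thus a
nonempty system is indecomposable exactly when it has no proper nonempty
subsystem.

\begin{lem}\label{L:intro}
If $\Delta$ contains all subgroups and $\pi$ contains all primes, then
$\Sys(G,\Delta,\pi)$ is equivalent to the category of
Definition~\ref{D:intro}.
\end{lem}

\begin{proof}
Given a system, set $b_{H,p}=\beta_{O^p(H),H}$. Conversely, suppose that the
$b_{H,p}$ are given, and let $b_{H,p}$ be the identity when $O^p(H)=H$. If
$H\np K$, then $O^p(H)=O^p(K)$, and (F3) forces
$\beta_{H,K}=b_{H,p}^{-1}\circ b_{K,p}$. Since $b_{H,p}$ is $K$-equivariant, this
formula does define a bijection $X(K)\to X(H)^K$. It clearly satisfies (F2) and
(F3).
\end{proof}

\subsection{Punctured sets}

\begin{defn}
A \emph{punctured $W$-set at $p$} is a system over $(W,\Delta^*,\{p\})$, where
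$\Delta^*$ is the set of nonidentity $p$-subgroups of $W$. For a fixed set of
primes $\pi$, we write $\Punc(W)$ for the product over $p\in\pi$ of the
categories of punctured $W$-sets at $p$.
\end{defn}

A finite $W$-set $Y$ has a \emph{puncturing} $Y^\circ\in\Punc(W)$, given by
$Y^\circ(Q)=Y^Q$. Now let $\Delta$ be closed under conjugation and overgroups,
let $H$ be a minimal member of $\Delta$, and let $\Delta'$ be obtained by removing
the conjugates of $H$. A system $X'$ over $(G,\Delta',\pi)$ also gives an object
$\partial_HX'$ of $\Punc(W_H)$, namely $(\partial_HX')(K/H)=X'(K)$.

\begin{lem}\label{L:descent}
In this situation, the functor
\[
\Sys(G,\Delta,\pi)\longrightarrow
\Sys(G,\Delta',\pi)\times_{\Punc(W_H)}\Fin(W_H)
\]
which sends $X$ to $(X|_{\Delta'},X(H),(\beta_{H,K})_K)$ is an equivalence.
\end{lem}

\begin{proof}
By (F1) and (F2), the data at the conjugates of $H$ are obtained from the data at
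$H$ by induction from $N_G(H)$ to $G$. As $H$ is minimal, it occurs in
Definition~\ref{D:system} only as the smallest member of a pair or triple. So an
extension of $X'$ to $\Delta$ is a finite $W_H$-set $X(H)$ together with an
$N_G(H)$-equivariant family of bijections $\beta_{H,K}\colon X'(K)\to X(H)^K$
satisfying (F3). Such a family is precisely an isomorphism
$\partial_HX'\to X(H)^\circ$. The same description applies to morphisms.
\end{proof}

\section{Reduction to the Burnside category}\label{S:burnside}

\subsection{Separable algebras}
A commutative algebra $(A,\mu,\eta)$ in a tensor category is separable if and
only if there is a morphism $\varepsilon\colon\One\to A\otimes A$ such that
\begin{equation}\label{E:sep}
\mu\varepsilon=\eta\qquad\text{and}\qquad
(a\otimes1)\varepsilon=(1\otimes a)\varepsilon.
\end{equation}
The second identity is an equality of morphisms $A\to A\otimes A$, written with a
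variable $a$. If $\varepsilon'$ also satisfies \eqref{E:sep}, then
$\varepsilon=\varepsilon\varepsilon'=\varepsilon'$ in the commutative ring
$\Hom(\One,A\otimes A)$. Hence $\varepsilon$ is unique and idempotent. Uniqueness
implies that, for a fibre product along tensor functors,
\begin{equation}\label{E:sepfibre}
\Sep(\mathcal C_1\times_{\mathcal C_0}\mathcal C_2)=
\Sep(\mathcal C_1)\times_{\Sep(\mathcal C_0)}\Sep(\mathcal C_2).
\end{equation}

\subsection{Categories of $G$-spectra}\label{SS:spectra}
We assume the following until the end of Section~\ref{S:descent}.

\begin{hypothesis}\label{H:main}
$\Lambda$ is a connective $E_\infty$-ring, and $R=\pi_0\Lambda$ is a domain of
characteristic zero over which every finite \'etale algebra is a product of
copies of $R$. For each prime $p$, the ring $k_p=R/pR$ is a field or zero, and
$\pi$ is the set of primes with $k_p\neq0$. Finally, $\Delta$ is a set of
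subgroups of $G$ closed under conjugation and overgroups.
\end{hypothesis}

By Minkowski's theorem, we may take for $\Lambda$ the sphere spectrum or $H\ZZ$,
and then $\pi$ contains all primes. We may also take any $\Lambda$ for which $R$
is the ring of Witt vectors of $\overline{\mathbb F}_p$, and then $\pi=\{p\}$.
This is the case meant in Theorem~\ref{T:localities}.

Let $\cF$ be the family of subgroups not in $\Delta$, and give $\Lambda$ the
trivial $G$-action by inflation. Let $\cT_\Delta$ be the homotopy category of
modules over $\Lambda\wedge\widetilde E\cF$ in genuine $G$-spectra, and let
$\cK_\Delta$ be its subcategory of compact objects. When $\cF$ is empty, this is
$\SH(G)^c$ if $\Lambda$ is the sphere, and the category of compact derived Mackey
functors if $\Lambda=H\ZZ$ \cite{PSW22}. For a finite $G$-set $Y$, put
$\ob Y=\Lambda\wedge\widetilde E\cF\wedge Y_+$. The object $\ob Y$ is self-dual,
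and the diagonal of $Y$ makes it the standard algebra of $Y$.

Let $\cB_\Delta$ be the $R$-linear Burnside category of $G$ modulo the spans
$Y\leftarrow G/K\to Z$ with $K\in\cF$. Its objects are the finite $G$-sets, and
$\Hom_{\cB_\Delta}(Y,Z)$ is free over $R$ on the $G$-orbits of triples $(K,y,z)$
with $K\in\Delta$, $y\in Y^K$ and $z\in Z^K$. Composition is by pullback of spans,
and the tensor product is the cartesian product. We use the following standard
facts, for which see \cite[Chapters II and V]{LMS86}.

\begin{itemize}
\item[(T1)] The objects $\ob{G/H}$ are compact generators of $\cT_\Delta$, and
compact objects are dualizable.
\item[(T2)] $\Hom(\ob Y,\Sigma^n\ob Z)=0$ for $n>0$, and $Y\mapsto\ob Y$ is a
fully faithful tensor functor $\cB_\Delta\to\cK_\Delta$.
\item[(T3)] The geometric fixed point functor $\Phi^H$ vanishes on $\cT_\Delta$
for $H\in\cF$. For $H\in\Delta$ it is a tensor functor to $\Lambda$-modules which
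preserves compactness. It sends $\ob Y$ to $\Lambda\wedge Y^H_+$, and a span to
its span of $H$-fixed points.
\item[(T4)] For $M\in\cT_\Delta$, the spectra $M^H$ are $n$-connective for all $H$
if and only if the spectra $\Phi^HM$ are. We then call $M$ \emph{$n$-connective}.
\end{itemize}

Indeed, (T2) follows from the tom Dieck splitting, which identifies the spectrum
of maps $\ob Y\to\ob Z$ with the sum of the spectra
$\Lambda\wedge((Y\times Z)^K_{hW_K})_+$ over the conjugacy classes of
$K\in\Delta$. Property (T4) follows by induction on $H$, because the fibre of
$M^H\to\Phi^HM$ is a homotopy colimit of spectra $M^K$ with $K<H$.

Let $\cP_\Delta$ be the idempotent completion of $\cB_\Delta$. By (T2), it is a
full tensor subcategory of $\cK_\Delta$.

\subsection{Connectivity of separable algebras}

\begin{prop}\label{P:heart}
Every separable commutative algebra $A$ in $\cK_\Delta$ is a retract of $\ob Y$
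for some finite $G$-set $Y$. Hence $\Sep(\cK_\Delta)\simeq\Sep(\cP_\Delta)$.
\end{prop}

\begin{proof}
\emph{Step 1:} We show that $A$ and its dual $A^\vee$ are connective. Fix
$H\in\Delta$ and set $B=\Phi^HA$. For a residue field $\kappa$ of $R$, the homotopy
groups of $H\kappa\otimes_\Lambda B$ form a finite-dimensional, separable,
graded-commutative $\kappa$-algebra $C$. Homogeneous elements of nonzero degree
are nilpotent, so the ideal $I$ they generate is nilpotent. By separability, the
graded $C$-module $C/I$ is a retract of the free module $C\otimes_\kappa C/I$. So
$I$ is generated by an idempotent, and $I=0$.

Thus all fibres of the perfect complex $HR\otimes_\Lambda B$ are concentrated in
degree zero. This complex and its dual are therefore projective modules in degree
zero. The $\Lambda$-modules $B$ and $B^\vee=\Phi^H(A^\vee)$ are bounded below, so
they are connective by the Hurewicz theorem. Now apply (T4).

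\smallskip\noindent
\emph{Step 2:} Choose a map $M\to A$ which is surjective on $\pi_0^H$ for all $H$,
where $M$ is a sum of objects $\ob{G/H}$. By (T2) and Step~1, its cofibre $N$ is
$1$-connective. By (T3), (T4) and Step~1, so is $A^\vee\otimes N$. Hence
\[
\Hom(A,N)=\pi_0^G(A^\vee\otimes N)=0.
\]
It follows that the identity of $A$ factors through $M$. As $A$ is compact, it
factors through a finite subsum.
\end{proof}

\section{Descent for separable algebras}\label{S:descent}

\subsection{Marks and Brauer quotients}
For a finite group $W$, let $\Perm(W,R)$ be the category of permutation modules
$RY$ on finite $W$-sets $Y$. Its morphisms are $W$-invariant matrices. Let
$\cQ(W)$ be its idempotent completion. We regard objects of an idempotent
completion as pairs consisting of an object and an idempotent, so that functors,
and identities between functors, extend automatically.

For $p\in\pi$ and a $p$-subgroup $Q\leq W$, the \emph{Brauer quotient}
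\cite{Bro85} is the tensor functor
\[
\Br_Q\colon\Perm(W,R)\longrightarrow\Perm(N_W(Q)/Q,k_p),\qquad RY\mapsto k_pY^Q,
\]
which restricts a matrix to the $Q$-fixed rows and columns and reduces it modulo
$p$. It respects composition because nontrivial $Q$-orbits have length divisible
by $p$. The same formula applies over $k_p$, and $\Br_T=\Br_{T/Q}\circ\Br_Q$ for
$p$-subgroups $Q\norm T$.

For $H\in\Delta$, the functor $\pi_0\Phi^H$ restricts to a tensor functor
\[
\varphi^H\colon\cP_\Delta\longrightarrow\cQ(W_H),\qquad Y\mapsto RY^H.
\]
It sends a span $Y\leftarrow U\to Z$ to the matrix whose entry at $(y,z)$ is
$|U_{y,z}^H|$, where $U_{y,z}$ is the fibre of $U$ over $(y,z)$. Suppose that
$H\np K$ with $p\in\pi$, and that $y,z$ are fixed by $K$. Then
$|U_{y,z}^H|\equiv|U_{y,z}^K|$ modulo $p$. Hence, as tensor functors,
\begin{equation}\label{E:marks}
\Br_{K/H}\circ\varphi^H=k_p\otimes_R\varphi^K.
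\end{equation}

An algebra $B$ over $R$ or $k_p$ is \emph{split} if it is a finite product of
copies of the ground ring. In that case $B$ is the ring of functions on the set
$\pts(B)$ of its homomorphisms to the ground ring.

\begin{lem}\label{L:points}
\textup{(a)} The functor $\pts\colon\Sep(\cQ(W))^{\op}\to\Fin(W)$ is an
equivalence.

\textup{(b)} Let $B$ be a split algebra with a $W$-action, over $R$ or $k_p$, and
let $Q\leq W$ be a $p$-subgroup. Then $\Br_QB$ is split, and there is a natural
bijection $\pts(\Br_QB)=\pts(B)^Q$. These bijections are compatible with
conjugation and with the identities $\Br_T=\Br_{T/Q}\circ\Br_Q$.
\end{lem}

\begin{proof}
An object of $\Sep(\cQ(W))$ is a separable $R$-algebra which is finitely generated
and projective as a module. It is therefore finite \'etale, and so split by
Hypothesis~\ref{H:main}. The group $W$ permutes its primitive idempotents, which
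form a basis. Conversely, the ring of functions on a finite $W$-set lies in
$\Sep(\cQ(W))$. Since $R$ has no nontrivial idempotents, (a) follows. Part (b) is
immediate when $\Br_Q$ is computed in the basis of primitive idempotents.
\end{proof}

For $A\in\Sep(\cP_\Delta)$, set $X_A(H)=\pts(\varphi^HA)$. Translation by $g$
gives isomorphisms of tensor functors $\varphi^H\cong\varphi^{{}^gH}$, and hence an
action of $G$ satisfying (F1). For $H\np K$ with $p\in\pi$, define $\beta_{H,K}$
to be the composite
\[
X_A(K)=\pts(k_p\otimes\varphi^KA)=\pts(\Br_{K/H}\varphi^HA)=X_A(H)^K,
\]
using \eqref{E:marks} and Lemma~\ref{L:points}(b). The last assertion of that
lemma gives (F2) and (F3). So we have a functor
\[
X\colon\Sep(\cP_\Delta)^{\op}\longrightarrow\Sys(G,\Delta,\pi).
\]

\subsection{The punctured permutation category}
Let $\cJ$ be the tensor ideal of morphisms in $\Perm(W,R)$ which factor through a
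free $RW$-module. By Higman's criterion, $\cJ(RY,RZ)$ consists of the traces
$\sum_{w\in W}wfw^{-1}$ of $R$-linear maps $f$. View matrices as functions on
$Y\times Z$. Then $\cJ(RY,RZ)$ is spanned by the functions $|V|\cdot\chi_O$, where
$O\cong W/V$ is an orbit in $Y\times Z$ and $\chi_O$ is its characteristic function.

Let $\cS(W)$ be the idempotent completion of $\Perm(W,R)/\cJ$. The tensor functor
$\cQ(W)\to\cS(W)$ is full. If $Q\neq1$, then $\Br_Q$ vanishes on free modules, so
it is defined on $\cS(W)$.

Fix $p\in\pi$ and $M,N\in\cS(W)$. A \emph{compatible family} from $M$ to $N$ at $p$
is a family of linear maps $f_Q\colon\Br_QM\to\Br_QN$, indexed by the nonidentity
$p$-subgroups of $W$, such that
\[
wf_Qw^{-1}=f_{{}^wQ}\quad(w\in W)\qquad\text{and}\qquad
\Br_{T/Q}(f_Q)=f_T\quad(Q\norm T).
\]
The next lemma is in the spirit of the gluing of $p$-permutation modules in
\cite{Rou01}.

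\begin{lem}\label{L:families}
Let $M,N\in\cS(W)$, and let $n$ be the product of the primes in $\pi$ which divide
$|W|$.
\begin{itemize}
\item[(a)] Brauer quotients identify $\Hom(M,N)/n\Hom(M,N)$ with the product, over
$p\in\pi$, of the modules of compatible families at $p$.
\item[(b)] $\Hom(M,N)$ is annihilated by a power of $n$.
\item[(c)] A morphism $f\colon M\to N$ is invertible if $\Br_Q(f)$ is invertible
for all $p\in\pi$ and all nonidentity $p$-subgroups $Q$.
\end{itemize}
\end{lem}

\begin{proof}
Part (b) holds because $|W|$ annihilates all morphisms and the primes outside
$\pi$ are invertible in $R$.

For (a), the Chinese remainder theorem allows us to fix a prime $p$ dividing $n$
and work modulo $p$. Both sides are additive in $M$ and $N$, so we may take $M=RY$
and $N=RZ$. Both sides then split as products over the orbits $O\cong W/V$ in
$Y\times Z$. Such an orbit contributes $R/|V|R$ to $\Hom(M,N)$. Modulo $p$, this is
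$k_p$ if $p$ divides $|V|$, and zero otherwise.

On the other side, let $o\in O$ have stabilizer $V$. By equivariance, the part of
a compatible family supported on $O$ amounts to the function $Q\mapsto f_Q(o)$ on
the nonidentity $p$-subgroups of $V$. The conditions say that this function is
invariant under $V$-conjugation and constant along normal inclusions. Every $Q$ is
subnormal in a Sylow $p$-subgroup of $V$, and these are all conjugate, so the
conditions say that the function is constant. Thus $O$ again contributes $k_p$ or
zero, according as $p$ divides $|V|$ or not. The matrix $\chi_O$ gives the constant
function $1$, and (a) follows.

In (c), the inverses $\Br_Q(f)^{-1}$ form compatible families. By (a), there is
$f'\colon N\to M$ with $f'f\equiv1$ and $ff'\equiv1$ modulo $n$. By (b), both
composites are invertible.
\end{proof}

Let $\Sep^s(\cS(W))$ be the full subcategory of those $B\in\Sep(\cS(W))$ for which
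all the algebras $\Br_QB$ with $Q\neq1$ are split. By Lemma~\ref{L:points}(b), the
sets
\[
(\partial B)(Q)=\pts(\Br_QB)
\]
form an object $\partial B$ of $\Punc(W)$.

\begin{prop}\label{P:punctured}
The functor $\partial\colon\Sep^s(\cS(W))^{\op}\to\Punc(W)$ is fully faithful.
\end{prop}

\begin{proof}
Let $C$ be a commutative algebra in $\cS(W)$. Idempotents lift uniquely modulo a
nilpotent ideal. So by Lemma~\ref{L:families}(a,b), the idempotents of the
commutative ring $\Hom(\One,C)$ correspond bijectively to compatible families of
idempotents in the algebras $\Br_QC$. We use this twice. Fix
$A,B\in\Sep^s(\cS(W))$.

\smallskip\noindent
\emph{Faithfulness:} Suppose that two algebra maps $f,f'\colon A\to B$ satisfy
$\partial f=\partial f'$. Then $\Br_Qf=\Br_Qf'$ for all $Q$. Let $\varepsilon$ be as
in \eqref{E:sep} for $A$, and set
\[
c=\mu_B(f\otimes f')\varepsilon\in\Hom(\One,B).
\]
This is an idempotent whose image in each $\Br_QB$ is $1$. Hence $c=1$. Applying
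the algebra map $\mu_B(f\otimes f')$ to the second identity in \eqref{E:sep} gives
$f\cdot c=f'\cdot c$, so $f=f'$.

\smallskip\noindent
\emph{Fullness:} Let $u\colon\partial B\to\partial A$ be a morphism. The algebra
$\Br_Q(A\otimes B)$ is the ring of functions on
$(\partial A)(Q)\times(\partial B)(Q)$. Let $e_Q$ be the characteristic function of
the graph of $u_Q$. Since $u$ is equivariant and commutes with the injections
$\beta$, the $e_Q$ form compatible families. They come from an idempotent $e$ in
$\Hom(\One,A\otimes B)$. Let $C$ be the direct factor of $A\otimes B$ defined by $e$,
with its algebra maps $i\colon A\to C$ and $j\colon B\to C$.

The algebra $\Br_QC$ is the ring of functions on the graph of $u_Q$, and the graph
projects bijectively onto $(\partial B)(Q)$. So $\Br_Q(j)$ is invertible for all
$Q$. By Lemma~\ref{L:families}(c), $j$ is invertible. The algebra map
$j^{-1}i\colon A\to B$ induces $u$.
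\end{proof}

\subsection{Adjoining one conjugacy class}
Let $H$ be minimal in $\Delta$, let $\Delta'$ be obtained by removing its
conjugates, and set $W=W_H$. The quotient functor $\cB_\Delta\to\cB_{\Delta'}$ is
full. Its kernel on morphisms from $Y$ to $Z$ has a basis consisting of the spans
$(H,y,z)$, one for each $W$-orbit $O\cong W/V$ in $Y^H\times Z^H$. The functor
$\varphi^H$ sends this span to $|V|\cdot\chi_O$. As $R$ is a domain of
characteristic zero, we conclude that
\begin{equation}\label{E:kernel}
\varphi^H\text{ maps this kernel isomorphically onto }\cJ(RY^H,RZ^H).
\end{equation}
In particular, $\varphi^H$ induces a tensor functor
$\psi\colon\cP_{\Delta'}\to\cS(W)$.

\begin{prop}\label{P:patching}
The tensor functor
\[
F\colon\cP_\Delta\longrightarrow\cP_{\Delta'}\times_{\cS(W)}\cQ(W)
\]
given by the quotient functor and $\varphi^H$ is an equivalence.
\end{prop}

\begin{proof}
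For finite $G$-sets $Y$ and $Z$, the horizontal maps in the square
\[
\begin{array}{ccc}
\Hom_{\cB_\Delta}(Y,Z)&\longrightarrow&\Hom_{\cB_{\Delta'}}(Y,Z)\\[2pt]
\downarrow&&\downarrow\\[2pt]
\Hom_{\cQ(W)}(RY^H,RZ^H)&\longrightarrow&\Hom_{\cS(W)}(RY^H,RZ^H)
\end{array}
\]
are surjective, and the induced map of their kernels is bijective by
\eqref{E:kernel}. So the square is cartesian. This property passes to retracts,
and hence $F$ is fully faithful. As $\cP_\Delta$ is idempotent complete, it remains
to show that each object of the fibre product is a retract of an object in the
image of $F$.

Let $(M,N,\alpha)$ be such an object, where $\alpha\colon\psi M\to N$ is an
isomorphism in $\cS(W)$. Choose a finite $G$-set $Y$ and morphisms $i\colon M\to Y$
and $r\colon Y\to M$ in $\cP_{\Delta'}$ with $ri=1$. Lift $\psi(i)\alpha^{-1}$ and
$\alpha\psi(r)$ to morphisms $\tilde\imath\colon N\to RY^H$ and
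$\tilde r\colon RY^H\to N$ in $\cQ(W)$. Then $(i,\tilde\imath)$ and $(r,\tilde r)$
are morphisms between $(M,N,\alpha)$ and $F(Y)$, with composite
$(1,\tilde r\tilde\imath)$.

The endomorphism $1-\tilde r\tilde\imath$ of $N$ vanishes in $\cS(W)$. So it equals
$ba$ for some $a\colon N\to(RW)^m$ and $b\colon(RW)^m\to N$. Let $Z$ be the disjoint
union of $m$ copies of $G/H$. Then $Z$ is zero in $\cP_{\Delta'}$ and
$\varphi^HZ=(RW)^m$. Hence $(0,a)$ and $(0,b)$ are morphisms between $(M,N,\alpha)$
and $F(Z)$, with composite $(0,1-\tilde r\tilde\imath)$. Adding the two composites
shows that the identity of $(M,N,\alpha)$ factors through $F(Y\amalg Z)$.
\end{proof}

\subsection{Proof of the classification}

\begin{thm}\label{T:general}
Under Hypothesis~\ref{H:main}, the functor $A\mapsto X_A$ is an equivalence
\[
\Sep(\cK_\Delta)^{\op}\simeq\Sys(G,\Delta,\pi).
\]
It sends the standard algebra $\ob Y$ to the system $H\mapsto Y^H$.
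\end{thm}

\begin{proof}
The last statement is clear from the construction. By Proposition~\ref{P:heart},
we may replace $\cK_\Delta$ by $\cP_\Delta$. We argue by induction on $|\Delta|$.
If $\Delta$ is empty, both categories are trivial. Otherwise, choose $H$, $\Delta'$
and $W$ as in the previous subsection.

Let $A'\in\Sep(\cP_{\Delta'})$. By \eqref{E:marks}, we have
$\Br_{K/H}\psi A'=k_p\otimes\varphi^KA'$ whenever $H\np K$ and $p\in\pi$. So
$\psi A'$ lies in $\Sep^s(\cS(W))$, and $\partial(\psi A')\cong\partial_HX_{A'}$
naturally. Similarly, by Lemma~\ref{L:points}(b), the image of any
$B\in\Sep(\cQ(W))$ lies in $\Sep^s(\cS(W))$, and $\partial B\cong\pts(B)^\circ$
naturally. We obtain a diagram, commutative up to these isomorphisms,
\[
\begin{array}{ccccc}
\Sep(\cP_{\Delta'})^{\op}&\longrightarrow&\Sep^s(\cS(W))^{\op}&
\longleftarrow&\Sep(\cQ(W))^{\op}\\[3pt]
\downarrow{\scriptstyle X}&&\downarrow{\scriptstyle\partial}&&
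\downarrow{\scriptstyle\pts}\\[3pt]
\Sys(G,\Delta',\pi)&\longrightarrow&\Punc(W)&\longleftarrow&\Fin(W).
\end{array}
\]
The outer vertical functors are equivalences, by induction and by
Lemma~\ref{L:points}(a). The middle one is fully faithful by
Proposition~\ref{P:punctured}. Hence the induced functor between the fibre
products of the rows is an equivalence.

By Proposition~\ref{P:patching} and \eqref{E:sepfibre}, the fibre product of the
top row is $\Sep(\cP_\Delta)^{\op}$. By Lemma~\ref{L:descent}, that of the bottom
row is $\Sys(G,\Delta,\pi)$. The isomorphism in $\Punc(W)$ which the induced
functor attaches to an algebra $A$ is, by definition, the family $(\beta_{H,K})_K$
of $X_A$. So the induced functor is $A\mapsto X_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Theorem~\ref{T:general} with $\Lambda$ the sphere spectrum and $\Delta$ the
set of all subgroups, and then apply Lemma~\ref{L:intro}.
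\end{proof}

\section{Standard and nonstandard algebras}\label{S:standard}

For $H\leq G$, let $H^\infty$ be the last term of the derived series of $H$. Let
$\omega(H)$ be the number of primes $p$ with $O^p(H)\neq H$, that is, the number of
prime divisors of $|H/[H,H]|$. Note that $O^p(H)^\infty=H^\infty$.

\begin{proof}[Proof of Theorem~\ref{T:standard}]
By Theorem~\ref{T:main}, we may work with fixed point systems.

\smallskip\noindent
\textbf{(a)} If $\omega(H)\geq2$, then $H/[H,H]$, and hence $H$, contains an element
whose order is not a prime power. So here $\omega(H)=1$ for every subgroup $H$ which
is not perfect.

Suppose that finite $W_L$-sets are given for representatives $L$ of the classes of
perfect subgroups, and transport them to all perfect subgroups by conjugation. The
formula $H\mapsto X(H^\infty)^H$, with identity bijections, extends them to a fixed
point system. Conversely, let $X$ be any fixed point system. For $H$ not perfect,
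let $p$ be the unique prime with $O^p(H)\neq H$. By induction on $|H|$, we obtain
bijections
\[
X(H)\xrightarrow{\ b_{H,p}\ }X(O^p(H))^H\cong
\bigl(X(H^\infty)^{O^p(H)}\bigr)^H=X(H^\infty)^H.
\]
They are equivariant and natural in $X$. They carry each $b_{H,p}$ to the identity,
since $H$ has no other structure bijection. So restriction to perfect subgroups is
an equivalence.

\smallskip\noindent
\textbf{(b)} Let $C\leq G$ be cyclic of order $pq$, for distinct primes $p$ and $q$.
Set $X(H)=\ZZ/n\ZZ$ if $H$ is solvable, and $X(H)=\varnothing$ otherwise. Let every
$g\in G$ act as the identity map $X(H)\to X({}^gH)$. Let $b_{H,r}$ be the identity,
except that $b_{H,p}(x)=x+1$ when $H$ is conjugate to $C$. This is a fixed point
system.

Let $Z$ be a subsystem. Every nonidentity solvable subgroup $H$ has a prime $r$ for
which $b_{H,r}$ is defined and is the identity; for conjugates of $C$, take $r=q$.
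By induction, $Z(H)=Z(1)$ for all solvable $H$. The bijection $b_{C,p}$ then gives
$Z(1)+1=Z(1)$. So $Z$ is empty or equal to $X$, and $X$ is indecomposable. If $X$
came from a $G$-set, that set would be $X(1)$ with the trivial action. For $n\geq2$
this would make $X$ decomposable.

\smallskip\noindent
\textbf{(c)} By (b), we may assume that all elements have prime power order. If $G$
is solvable, then $1$ is its only perfect subgroup, and the proof of (a) shows that
every system $X$ comes from the $G$-set $X(1)$. If $G$ is not solvable, then (a)
gives a nonempty system with $X(1)=\varnothing$, which is not standard.
\end{proof}

\begin{remark}
The Galois covers studied in \cite{NPR26} are easy to locate in the
classification. Fix a perfect subgroup $L$. Consider systems supported on the
subgroups $H$ with $H^\infty$ conjugate to $L$, for which these $X(H)$ all have the
same size. The bijections $\beta_{H,K}$ force every subgroup of $W_H$ of prime power
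order to act trivially on $X(H)$, so $W_H$ acts trivially. Such a system is
therefore a finite covering of a connected graph. Its vertices are the conjugacy
classes $(H)$, and it has one edge from $(H)$ to $(O^p(H))$ for each $p$ with
$O^p(H)\neq H$. The fundamental group of this graph is free of rank
$\sum_{(H)\neq(L)}(\omega(H)-1)$.
\end{remark}

\section{Separable algebras and localities}\label{S:localities}

In this section $\pi=\{p\}$. Until the proof of Theorem~\ref{T:localities},
$\Delta$ denotes a set of $p$-subgroups of $G$ which is closed under conjugation
and under passing to larger $p$-subgroups.

\begin{defn}\label{D:locality}
A \emph{$\Delta$-locality in $G$} is a pair $(\cL,P)$, where $P\in\Delta$ and
$\cL\subseteq G$, such that:
\begin{itemize}
\item[(L1)] $P\subseteq\cL=\cL^{-1}$, and $P\cap{}^gP\in\Delta$ for all $g\in\cL$;
\item[(L2)] if $g,h\in\cL$ and $P\cap{}^gP\cap{}^{gh}P\in\Delta$, then $gh\in\cL$;
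\item[(L3)] $P$ is a Sylow $p$-subgroup of the group $\cL\cap N_G(P)$.
\end{itemize}
\end{defn}

In other words, $\cL$ is a locality in the sense of \cite{Che13} whose objects are
the members of $\Delta$ contained in $P$, and whose partial product is inherited
from $G$. For example, a subgroup $K\leq G$ with a Sylow $p$-subgroup $P\in\Delta$
gives the locality $\{g\in K\mid P\cap{}^gP\in\Delta\}$.

\subsection{Maximal elements}
Let $X$ be a system over $(G,\Delta,\{p\})$. For $Q\leq P$ in $\Delta$, composing
the maps $\beta$ along a subnormal series gives an injection $X(P)\to X(Q)$. It does
not depend on the series. If $Q\norm P$, this follows from (F3). In general, the
second term $Q_1$ of the series lies in $N_P(Q)$. By induction on $|P:Q|$, the series
from $Q_1$ to $P$ may be replaced by one passing through $N_P(Q)$, and the claim
follows from the normal case and induction.

We write this injection as $y\mapsto y|_Q$, and say that $y$ \emph{extends} $y|_Q$.
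An element is \emph{maximal} if it has no proper extension. Let $G_x\leq N_G(Q)$ be
the stabilizer of $x\in X(Q)$. Then $x$ extends uniquely to each $p$-subgroup of
$G_x$ containing $Q$. Conversely, if $x$ extends to $P$, then $N_P(Q)\leq G_x$. So
$x$ is maximal if and only if $Q$ is a Sylow $p$-subgroup of $G_x$. The following
argument is modelled on \cite[Lemma~3.4]{HLL}.

\begin{lem}\label{L:maximal}
Any two maximal extensions of an element of $X$ are $G$-conjugate. Consequently,
$X$ is indecomposable if and only if its maximal elements form a single $G$-orbit.
\end{lem}

\begin{proof}
Let $x\in X(Q)$ have maximal extensions $y_i\in X(P_i)$ for $i=1,2$. We use downward
induction on $|Q|$, and may assume that $x$ is not maximal. Then $N_i=N_{P_i}(Q)$
properly contains $Q$ and lies in $G_x$. After replacing $y_2$ by a $G_x$-conjugate,
we may assume that $N_1$ and $N_2$ lie in a common Sylow $p$-subgroup $T$ of $G_x$.
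Let $t\in X(T)$ extend $x$. Since restriction is injective, $t|_{N_i}=y_i|_{N_i}$. By
induction, a maximal extension of $t$ is conjugate to both $y_1$ and $y_2$.

It follows that the restrictions of the members of one orbit of maximal elements
form a subsystem. Every subsystem is a union of such subsystems, which gives the
last assertion.
\end{proof}

\subsection{Cosets of a locality}

\begin{prop}\label{P:cosets}
The isomorphism classes of indecomposable systems over $(G,\Delta,\{p\})$ correspond
bijectively to the conjugacy classes of $\Delta$-localities in $G$.
\end{prop}

\begin{proof}
\emph{Step 1:} Let $X$ be indecomposable, and let $x\in X(P)$ be maximal. Let $\cL$
be the set of $g\in G$ such that $x$ and $gx$ have the same restriction to some
member of $\Delta$ contained in $P\cap{}^gP$. By injectivity, they then have the same
restriction to every such member. This gives (L1) and (L2). Since
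$\cL\cap N_G(P)=G_x$, maximality gives (L3). By Lemma~\ref{L:maximal}, the conjugacy
class of $(\cL,P)$ depends only on the isomorphism class of $X$.

\smallskip\noindent
\emph{Step 2:} Conversely, let $(\cL,P)$ be a $\Delta$-locality. For $Q\in\Delta$, set
\[
(G/\cL)(Q)=\{g\in G\mid Q\leq{}^gP\}/{\sim},\qquad
g\sim g'\iff g^{-1}g'\in\cL.
\]
This is an equivalence relation by (L1) and (L2). The group $G$ acts by left
multiplication, and $Q$ acts trivially on $(G/\cL)(Q)$ because $P\subseteq\cL$. For
$Q\np T$, inclusion induces an injection $(G/\cL)(T)\to(G/\cL)(Q)^T$. To see that
$G/\cL$ is a system, we must show that this map is onto.

After conjugating, we may assume that the given $T$-fixed class is $[1]$. Then
$Q\leq P$ and $T\subseteq\cL$. We count as in \cite[Lemma~3.5(b)]{HLL}. By (L1) and
(L2), $P\cL P=\cL$, so $P$ acts on the set of cosets $\cL/P$. Let
\[
\Omega=(\cL/P)^Q=\{hP\mid h\in\cL,\ Q\leq{}^hP\}.
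\]
Modulo $p$ we have $|\Omega|\equiv|\cL/P|\equiv|(\cL/P)^P|$, and this is nonzero by
(L3). If $t\in T$ and $hP\in\Omega$, then $Q\leq P\cap{}^tP\cap{}^{th}P$, so
$thP\in\Omega$ by (L2). Thus the $p$-group $T$ acts on $\Omega$ and fixes some $hP$.
Then $T\leq{}^hP$ and $h\sim1$, as required.

\smallskip\noindent
\emph{Step 3:} The element $[1]\in(G/\cL)(P)$ is maximal, and every element of $G/\cL$
is a restriction of a conjugate of it. So $G/\cL$ is indecomposable, and Step~1
applied to $[1]$ returns $(\cL,P)$. In the other direction, let $(\cL,P)$ come from
$x\in X(P)$. The maps $[g]\mapsto(gx)|_Q$ are well defined and injective by the
definition of $\cL$, and surjective by Lemma~\ref{L:maximal}. So $G/\cL\cong X$.
Finally, conjugate localities arise from conjugate elements of the same system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:localities}]
Let $\Delta$ be as in the theorem. By Theorem~\ref{T:general}, we must classify the
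indecomposable systems over $(G,\Delta,\{p\})$. If $H\np K$, then $O^p(H)=O^p(K)$. So
an indecomposable system is supported on the subgroups $H$ for which $O^p(H)$ is
conjugate to one subgroup $L=O^p(L)$. The subgroups with $O^p(H)=L$ are the preimages
of the $p$-subgroups of $W_L$. Restriction to them identifies the systems with this
support with the systems over $(W_L,\Delta_L,\{p\})$. Now apply
Proposition~\ref{P:cosets} to $W_L$.
\end{proof}

\begin{example}\label{E:RV}
Let $p=7$, and let $\mathcal E$ be one of the exotic fusion systems of Ruiz and Viruel
\cite{RV04} on the extraspecial group $S$ of order $7^3$ and exponent $7$. Each of
the eight subgroups $V\leq S$ of order $7^2$ has $SL_2(7)\leq
\operatorname{Aut}_{\mathcal E}(V)$. We embed a punctured group for $\mathcal E$ in
a finite group.

Let $\Gamma$ be the amalgam of $B=S\rtimes\operatorname{Out}_{\mathcal E}(S)$ with the
groups $V\rtimes\operatorname{Aut}_{\mathcal E}(V)$, one for each $B$-class of $V$,
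over the subgroups $N_B(V)$. Its fusion system on $S$ is $\mathcal E$ \cite{Rob07}.
Let $1\neq z\in Z(S)$, and consider the Bass--Serre tree of $\Gamma$, based at the
vertex fixed by $B$. The element $z$ lies in every $V$, so it fixes all vertices at
distance at most $2$. At a vertex at distance $2$, it is a noncentral element of the
normal Sylow subgroup of the stabilizer. So at distance $3$ it lies outside the normal
subgroup of order $7^2$, and hence in only one Sylow subgroup of the stabilizer. Thus
$z$ fixes no vertex at distance $4$.

Every nonidentity element of $S$ is conjugate into $Z(S)$, and so fixes only finitely
many vertices. Hence $\cL=\{\gamma\in\Gamma\mid S\cap{}^\gamma S\neq1\}$ is finite. As
$\Gamma$ is virtually free, it has a finite quotient $G$ into which the finite set
$\cL\cup\bigcup_{\gamma\in\cL\cL}{}^\gamma S$ injects. The image of $(\cL,S)$ is then a
locality in $G$ on the nonidentity $7$-subgroups, with fusion system $\mathcal E$.

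Let $\Delta$ consist of all nonidentity subgroups of $G$. By
Theorem~\ref{T:localities}, this locality defines an indecomposable separable algebra
in $\cK_\Delta$. It is not a direct factor of a standard algebra, since the localities
of such factors come from subgroups of $G$, and their fusion systems are not exotic.
\end{example}

\end{document}
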